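\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\n}{\mathbf n}
\allowdisplaybreaks

\begin{document}
\title[Bilinear circular maximal function with fractal dilations]{Bilinear circular maximal function with fractal dilations beyond the Banach range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $L^{p_1}\times L^{p_2}\to L^p$ range of the bilinear circular maximal function on the line, with radii in a set $E$ of upper Minkowski dimension $\beta$. For every $E$ we determine the range when $p\ge1$, up to the boundary, and prove that there are bounds with $p<1$ if and only if $\beta<1$. The range always lies in an explicit hexagon. It fills the hexagon for the sequences $\{1+n^{-a}\}$, $0<a\le\frac12$. It also does so for all Ahlfors regular sets with $\beta\ge1/\sqrt2$, once two arbitrarily short arcs are removed from the circle. On the other hand, for each $0<\beta<1$, an example from the sums-differences problem gives a set with a strictly smaller range. Thus, unlike in the linear theory, the dimension does not determine the range.
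\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $A_tf(x)$ be the mean of $f$ over the sphere of radius $t$ about $x\in\R^d$, $d\ge2$, and put $M_Ef=\sup_{t\in E}|A_tf|$ for a nonempty set $E\subset\R_+$. When $E=\R_+$, the theorems of Stein \cite{St} and Bourgain \cite{Bo} give $L^p$ bounds exactly for $p>\frac d{d-1}$. Seeger, Wainger and Wright \cite{SWW} proved that for any $E$ the critical exponent is $1+\frac{\beta}{d-1}$, with $\beta$ as defined below. Finer features of $E$ matter at the endpoint and for $L^p$-improving bounds \cite{RS}.

\begin{definition}\label{def}
Put $E_k=[1,2]\cap2^kE$, and let $N(T,r)$ be the least number of intervals of length $r$ that cover $T$. The (upper Minkowski) dimension of $E$ is the least $\beta$ such that $\sup_kN(E_k,r)\le C_\epsilon r^{-\beta-\epsilon}$ for all $\epsilon>0$ and $0<r\le1$. We call $E$ homogeneous if moreover
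\[\sup_kN(E_k\cap I,r)\le C_\epsilon r^{-\epsilon}(|I|/r)^\beta\quad\text{for all intervals $I$ with }|I|\ge r.\]
\end{definition}

Ahlfors regular subsets of $[1,2]$, such as the usual Cantor sets, are homogeneous. The sequence $\{1+n^{-a}\}$ has dimension $\frac1{1+a}$ and is not homogeneous.

\subsection{Bilinear circular maximal function}
For $d\ge2$, the bilinear analogue of $M_E$ was treated by Jeong and Lee \cite{JL} for $E=\R_+$ and by Borges and Foster \cite{BF} for lacunary $E$. Fractal sets of radii were considered by Borges, Foster and Ou \cite{BFO}. Choudhary, Shen and Shrivastava \cite{CSS} then set out to describe the range of exponents in terms of $\beta$.

We take up this problem for $d=1$, where the operator is
\[\M_E(f_1,f_2)=\sup_{t\in E}|\A_t(f_1,f_2)|,\qquad \A_t(f_1,f_2)(x)=\int_0^{2\pi}f_1(x-t\cos\theta)f_2(x-t\sin\theta)\,d\theta.\]
Throughout, $u=\frac1{p_1}$ and $v=\frac1{p_2}$ lie in $[0,1]$, and $\frac1p=u+v$. We say that $\M_E$ is bounded at $(u,v)$ if $\|\M_E(f_1,f_2)\|_p\lesssim\|f_1\|_{p_1}\|f_2\|_{p_2}$ for continuous $f_1,f_2$.

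Two extreme cases are understood. The full operator is bounded for $u,v<\frac12$, by Christ and Zhou \cite{CZ} and Dosidis and Ramos \cite{DR}. The lacunary operator is bounded for $u,v<1$, by \cite{CZ}. See \cite{LLWW,Ve} for recent work on endpoints. For the sets in between, put $u_\beta=\min\{1,\frac1{2\beta}\}$.

\begin{atheorem}[\cite{CSS}]\label{thmA}
If $E$ has dimension $\beta$, then $\M_E$ is bounded in the quadrilateral with vertices $(0,0)$, $(u_\beta,0)$, $(\frac12,\frac12)$, $(0,u_\beta)$, except possibly on the two closed edges through $(\frac12,\frac12)$.
\end{atheorem}

Every point of this region has $p>1$. Even for $\beta=0$ it is only half of the lacunary range. We show what happens beyond it. The answer involves incidence geometry in the positive direction and additive combinatorics in the negative direction.

\section{Main results}
Write $\Omega(\cdots)$ for the convex hull of the listed points. Define
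\[\mathcal H_\beta=\{(u,v):\ 0\le u,v\le u_\beta,\ \ u+\beta v\le1,\ \ \beta u+v\le1\}.\]
For $\frac12<\beta<1$ this is the hexagon $\Omega(O,A,Q,P,R,B)$, where
\[O=(0,0),\quad A=(u_\beta,0),\quad Q=\Big(u_\beta,\frac{1-u_\beta}\beta\Big),\quad P=\Big(\frac1{1+\beta},\frac1{1+\beta}\Big),\]
and $B,R$ are the reflections of $A,Q$ in the diagonal. For the other values of $\beta$ some vertices merge. Let also $Q_0=(u_\beta,1-u_\beta)$, $R_0=(1-u_\beta,u_\beta)$ and
\[P_0=\Big(\frac1{q_0},\frac1{q_0}\Big),\qquad q_0=\min\Big\{2-\frac{2(1-\beta)}{7-4\beta},\ 1+C_0\beta\Big\},\]
where $C_0\ge1$ is an absolute constant fixed in Section \ref{sec:global}.

\begin{theorem}\label{main}
Let $E\subset\R_+$ have dimension $\beta$. Then $\M_E$ is bounded in the interior of $\Omega(O,A,Q_0,P_0,R_0,B)$, and it is unbounded outside $\mathcal H_\beta$.
\end{theorem}

\begin{corollary}
Let $E\subset\R_+$ have dimension $\beta$, and let $1<p_1,p_2<\infty$.
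\begin{enumerate}
\item For $p\ge1$, $\M_E$ is bounded if $\min\{p_1,p_2\}>2\beta$ and unbounded if $\min\{p_1,p_2\}<2\beta$.
\item $\M_E$ is bounded for some exponents with $p<1$ if and only if $\beta<1$.
\item As $\beta\to0$ the range exhausts the open unit square. If $\beta=0$, then $\M_E$ is bounded for all $1<p_1,p_2<\infty$.
\end{enumerate}
\end{corollary}

\begin{figure}[ht]
\begin{tikzpicture}[scale=5.5]
\fill[black!12] (0,0)--(2/3,0)--(2/3,4/9)--(4/7,4/7)--(4/9,2/3)--(0,2/3)--cycle;
\fill[black!32] (0,0)--(2/3,0)--(2/3,1/3)--(8/15,8/15)--(1/3,2/3)--(0,2/3)--cycle;
\draw (2/3,0)node[below]{$A$}--(2/3,1/3)node[right]{$Q_0$}--(2/3,4/9)node[right]{$Q$}--(4/7,4/7)node[above right]{$P$}--(4/9,2/3)node[above]{$R$}--(1/3,2/3)node[above]{$R_0$}--(0,2/3)node[left]{$B$};
\draw[dashed] (2/3,0)--(1/2,1/2)--(0,2/3);
\draw[->] (0,0)node[left]{$O$}--(0.85,0)node[right]{$\frac1{p_1}$};
\draw[->] (0,0)--(0,0.82)node[left]{$\frac1{p_2}$};
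\end{tikzpicture}
\caption{The case $\beta=\frac34$: the hexagon $\mathcal H_\beta$, the region valid for every $E$ (dark), and the boundary in Theorem \ref{thmA} (dashed).}
\end{figure}

The next two theorems concern the sharpness of $\mathcal H_\beta$ for the two standard families of fractal radii.

\begin{theorem}\label{seq}
Let $0<a\le\frac12$ and $\beta=\frac1{1+a}$. Let $E=\{1+n^{-a}:n\in\N\}$, or the union of all its dyadic dilates. Then $\M_E$ is bounded in the interior of $\mathcal H_\beta$ and unbounded outside $\mathcal H_\beta$.
\end{theorem}

A \emph{diagonal cutoff} is a smooth function $\chi$ on the circle, $0\le\chi\le1$, which vanishes near $\frac\pi4$ and $\frac{5\pi}4$ and equals $1$ at distance at least $\frac\pi8$ from these points. Replacing $d\theta$ by $\chi(\theta)d\theta$ defines $\A^\chi_t$ and $\M_E^\chi$. If $E\subset[1,2]$ and the supports of $f_1,f_2$ are a fixed distance apart, a suitable cutoff does not change $\M_E(f_1,f_2)$.

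\begin{theorem}\label{hom}
Let $E\subset\R_+$ be homogeneous of dimension $\beta\in[\frac12,1)$.
\begin{enumerate}
\item $\M_E$ is bounded at every interior point of $\mathcal H_\beta$ with $\frac1p<1+\frac{1-\beta}\Lambda$, where $\Lambda=\max\{3\beta,\frac{2-3\beta^2}{1-\beta}\}<3$.
\item If $\beta\ge1/\sqrt2$ and $\chi$ is a diagonal cutoff, then $\M^\chi_E$ is bounded in the whole interior of $\mathcal H_\beta$ and unbounded outside $\mathcal H_\beta$.
\end{enumerate}
\end{theorem}

One might now expect $\mathcal H_\beta$ to be the answer for all $E$. This is false. Note that $1-p=\frac{1-\beta}2$ at the vertex $P$.

\begin{theorem}\label{arith}
\begin{enumerate}
\item For every $0<\beta<1$ there is a set $E\subset[1,2]$ of dimension $\beta$ such that $\M_E$ is unbounded whenever $1-p>\frac{1-\beta}{2+2\beta/5}$.
\item There is a self-similar Ahlfors regular set $E\subset[1,2]$, of dimension close to $\frac13$, such that $\M_E$ is unbounded in a neighbourhood of $P$.
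\end{enumerate}
Both statements remain true with a diagonal cutoff.
\end{theorem}

By Theorems \ref{seq} and \ref{arith}, for each $\beta\in[\frac23,1)$ there are two sets of dimension $\beta$ whose ranges differ on an open set. So no formula in $\beta$ alone describes the range of every $\M_E$. Part (2) shows that Theorem \ref{hom}(2) needs some lower bound on $\beta$.

We do not know whether the cutoff in Theorem \ref{hom}(2) can be removed, and we do not claim that $q_0$, or the thresholds $\frac12$ for $a$ and $1/\sqrt2$ for $\beta$, are optimal.

\subsection*{Methodology of proofs}
\begin{itemize}
\item The average $\A_t(\mathbf 1_{F_1},\mathbf 1_{F_2})(x)$ measures the part of a circle centred at $(x,x)$ that lies in $F_1\times F_2$. Wolff's two-ends reduction \cite{Wo} selects the length $\ell$ over which this part is spread.
\item When $\ell$ is small, the product structure reduces the problem to counting pairs of intervals. Here the covering numbers of $E$ give a gain.
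\item When $\ell$ is large, we map the circles to lines by $(y,z)\mapsto(y+z,y^2+z^2)$. We then apply the two-ends Furstenberg inequality of Wang and Wu \cite{WW1,WW2}, which rests on the Furstenberg set theorem of Orponen--Shmerkin and Ren--Wang.
\item These bounds lose an arbitrarily small power of the frequency. A smoothing inequality, in the line of \cite{Ch2,CZ,Wei}, removes the loss. A bootstrap in the manner of \cite{NSW,BF} sums the scales.
\item Theorem \ref{arith} uses Ruzsa's example for the sums-differences problem, recorded in \cite{KT}. A link between that problem and multilinear averages was found earlier by Christ \cite{Ch1}.
\end{itemize}

\subsection*{Organization of the paper}
Section \ref{sec:lp} reduces matters to frequency localized operators. Section \ref{sec:circle} contains the incidence estimates, and Section \ref{sec:local} turns them into single scale bounds. The positive results are completed in Section \ref{sec:global}. All the negative results are proved in Section \ref{sec:ex}.

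\section{Reduction using Littlewood--Paley decomposition}\label{sec:lp}
From now on $\kappa=1-\beta$, and $\chi$ is either $1$ or a diagonal cutoff. By continuity in $t$ and monotone convergence, it suffices to prove bounds that are uniform over the finite subsets of $E$. In Sections \ref{sec:lp}--\ref{sec:global} we therefore replace $E$ by a finite subset, keeping $\beta$ and the constants of Definition \ref{def}.

Let $P_k$ and $R_k=P_k-P_{k-1}$ be the usual smooth projections to frequencies $|\xi|\lesssim2^k$ and $|\xi|\sim2^k$. For $\n=(n_1,n_2)\in\N^2$, put $|\n|=\max\{n_1,n_2\}$ and
\[\M^{\n}_k(f_1,f_2)=\sup_{t\in2^{-k}E_k}|\A^\chi_t(R_{k+n_1}f_1,R_{k+n_2}f_2)|.\]
Let $M$ be the Hardy--Littlewood maximal operator. Since $|P_kf(x-y)|\lesssim Mf(x)$ for $|y|\le2^{1-k}$,
\begin{equation}\label{lp}
\M^\chi_E(f_1,f_2)\lesssim Mf_1\cdot\M_E(1,|f_2|)+\M_E(|f_1|,1)\cdot Mf_2+Mf_1\cdot Mf_2+\sum_{\n}\sup_k\M_k^{\n}(f_1,f_2).
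\end{equation}
The first three terms are bounded when $0<u,v<u_\beta$, by the part of Theorem \ref{thmA} on the coordinate axes.

Call $(u,v)$ \emph{admissible} if, for every $\epsilon>0$, the norm of $\M^{\n}_k$ at $(u,v)$ is $O_\epsilon(2^{\epsilon|\n|})$ uniformly in $k$. After linearizing the supremum, we may use bilinear complex interpolation, which is valid also for $p<1$ \cite[Section 7.2]{Gr}. In particular the admissible set is convex. The following is proved in Section \ref{sec:global}.

\begin{proposition}\label{global}
$\M_E^\chi$ is bounded at every interior point of the admissible set with $u,v<u_\beta$.
\end{proposition}

\section{Decomposition of the circle}\label{sec:circle}
By scaling we take $k=0$, and in this section and the next we write $E$ for $E_k\subset[1,2]$. Put $\delta=2^{-2|\n|}$ and fix a small $\epsilon>0$. The notation $Y\lessapprox Z$ means $Y\le C_\epsilon\delta^{-C\epsilon}Z$ with $C$ absolute. Set
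\[m(r)=m_E(r)=rN(E,r).\]
The $O(r)$-neighbourhood of $E$ has measure $O(m(r))$, and $m(r)\lessapprox r^\kappa$ for $\delta^{100}\le r\le1$.

We always write $y=x-t\cos\theta$ and $z=x-t\sin\theta$. Then
\begin{equation}\label{id}
2t^2=(y-z)^2+(2x-y-z)^2,\qquad \partial_\theta y=x-z,\qquad\partial_\theta z=y-x.
\end{equation}
Cut the circle, outside the $O(\delta)$-neighbourhood of $\frac\pi4\Z$, into $O(\log\frac1\delta)$ arcs $\Theta$. Each arc lies within $\frac\pi8$ of a point $\theta_0\in\frac\pi4\Z$, is at distance $\sim\rho$ from it with $\delta\le\rho\le1$, and has length at most $c\rho$ for a small constant $c$. There are three types:
\begin{itemize}
\item \emph{axial}: $\theta_0=0,\pi$, and $|x-z|\sim\rho$;
\item \emph{diagonal}: $\theta_0=\frac\pi4,\frac{5\pi}4$, and $|y-z|\sim\rho$;
\item \emph{antidiagonal}: $\theta_0=\frac{3\pi}4,\frac{7\pi}4$, and $|2x-y-z|\sim\rho$.
\end{itemize}
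The arcs with $\theta_0=\pm\frac\pi2$ become axial when $f_1$ and $f_2$ are exchanged. All our regions are symmetric, so we omit these arcs. On each arc the quantities $x-y$, $x-z$, $y-z$, $2x-y-z$ have constant signs, and the three not listed have size $\sim1$. Put $\rho_1=\rho$ for diagonal arcs and $\rho_2=\rho$ for antidiagonal arcs, and let $\rho_1,\rho_2$ equal $1$ otherwise.

Define $\M^\Theta(g_1,g_2)(x)=\sup_{t\in E}\int_\Theta g_1(y)g_2(z)\,d\theta$. Let $\|\Theta\|_{u,v}$ be its norm at $(u,v)$ on nonnegative functions that are constant on dyadic intervals of length $\delta$. By positivity and H\"older's inequality, $\log\|\Theta\|_{u,v}$ is convex in $(u,v)$.

The function $|R_{n_i}f_i|$ has a majorant $g_i$, constant on dyadic intervals of length $\delta^{1/2}$, with $\|g_i\|_{p_i}\lesssim\|f_i\|_{p_i}$. The angles within $O(\delta)$ of $\frac\pi4\Z$ contribute at most $C\prod_i\int_{x-3}^{x+3}g_i$. Hence
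\begin{equation}\label{arcs}
\|\M^{\n}_0\|_{L^{p_1}\times L^{p_2}\to L^p}\lessapprox1+\max\{\|\Theta\|_{u,v}:\Theta\text{ meets }\operatorname{supp}\chi\}.
\end{equation}

Let $F_1,F_2\subset[-3,4]$ be unions of dyadic $\delta$-intervals. For $\delta^{10}\le\lambda\le1$, let $X$ be the set of $x\in[0,1]$ with $\M^\Theta(\mathbf 1_{F_1},\mathbf 1_{F_2})(x)>\lambda$. If $1\le q\le2$ and $D\ge\delta$, then
\begin{equation}\label{rw}
\lambda^q|X|^2\lessapprox D|F_1||F_2|\ \text{ for all such data}\quad\Longrightarrow\quad\|\Theta\|_{1/q,1/q}^q\lessapprox D.
\end{equation}
Indeed, summing over dyadic $\lambda$ gives the $L^{q/2}[0,1]$ bound for indicator functions. A step function of norm one is at most $\delta^{-1}$, so up to an error $\delta^{10}$ it has $O(\log\frac1\delta)$ dyadic levels. Finally one sums over unit intervals by H\"older's inequality.

We now make the two-ends reduction. For $x\in X$, choose $t(x)\in E$ such that $S=\{\theta\in\Theta:(y,z)\in F_1\times F_2\}$ has measure greater than $\lambda$. Choose a dyadic subarc $I$ of $\Theta$ that maximizes $|S\cap I||I|^{-\epsilon}$, and put $S_x=S\cap I$. Then $|I|\ge\lambda^2$. After shrinking $X$ by a factor $O(\log\frac1\delta)$, the length $|I|=\ell$ does not depend on $x$. Thus $S_x$ is a union of $O(1/\delta)$ intervals, $\operatorname{diam}S_x\le\ell$, and
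\begin{equation}\label{twoends}
\delta^{20}\le\ell\le c\rho,\qquad\lambda\lessapprox|S_x|\le\ell,\qquad|S_x\cap J|\lesssim(|J|/\ell)^\epsilon|S_x|\ \text{ for all arcs }J.
\end{equation}
From now on $X$ has these properties. They pass to subsets of $X$. For such a subset we may shrink $E$, $F_1$ and $F_2$ to the parts that are used.

\begin{lemma}\label{three}
The following estimates hold.
\begin{enumerate}
\item[(a)] $\lambda|X|\lessapprox\rho_2^{-1}\,\#E\,|F_1||F_2|$.
\item[(b)] $\lambda^2|X|\lessapprox D|F_1||F_2|$, where $D=m(\rho\ell)/\rho$ for axial arcs, $D=m(\ell)$ for diagonal arcs, and
\[D=\min\Big\{\rho,\ \rho^{-1}\sup_{|T|=\rho^2+\ell}m_{E\cap T}(\ell)\Big\}\]
for antidiagonal arcs, the supremum being over intervals $T$.
\item[(c)] $\lambda^{3/2}|X|\lessapprox K\ell^{1/2}|F_1||F_2|$ with $K=(\rho_1\ell)^{-1}$. In the homogeneous case one may take $K=\rho_2^{-\kappa}(\rho_1\ell)^{-\beta}$.
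\end{enumerate}
\end{lemma}

Since $|X|\le1$, these also hold with $|X|^2$ on the left. Localization gives more.

\begin{lemma}\label{loc}
Write any estimate of Lemma \ref{three} as $\lambda^q|X|\lessapprox D(E)|F_1||F_2|$. Let $T$ run over the intervals of a $\rho$-grid that meet $E$. Then $\lambda^q|X|^2\lessapprox D^*|F_1||F_2|$, where
\[D^*=\begin{cases}\rho\sum_TD(E\cap T)&\text{for axial arcs},\\ m(\rho)D(E)&\text{for diagonal arcs},\\ m(\rho)\sum_TD(E\cap T)&\text{for antidiagonal arcs}.\end{cases}\]
\end{lemma}

Part (c) of Lemma \ref{three} relies on the next result. We identify a line of bounded slope with the point given by its slope and intercept.

\begin{atheorem}[{\cite[Theorem 2.1]{WW1}; \cite[Theorem 1.5]{WW2} with $t=1$}]\label{thmB}
Let $0<\epsilon_2<\epsilon_1<1$ and $\epsilon>0$. Let $\mathcal L$ be an $r$-separated set of lines with $O(R/r)$ members in each ball of radius $R\ge r$. For $L\in\mathcal L$, let $Y(L)$ be a union of $r$-balls contained in the unit ball and in the $r$-neighbourhood of $L$. Suppose that $|Y(L)|\ge\mu r$, and that $|Y(L)\cap J|\lesssim r^{\epsilon_2}|Y(L)|$ for every $r\times r^{\epsilon_1}$ tube $J$ along $L$. Then
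\[\Big|\bigcup_LY(L)\Big|\gtrsim r^{\epsilon+\epsilon_1/2}\mu^{1/2}\sum_L|Y(L)|.\]
\end{atheorem}

\subsection{Proof of Lemma \ref{three}.}
(a) For fixed $t$, the map $(x,\theta)\mapsto(y,z)$ is injective on $\R\times\Theta$ and has Jacobian $|2x-y-z|\sim\rho_2$. Integrate, and sum over $t\in E$.

(b) Put $\ell_1=\rho\ell$ for axial arcs and $\ell_1=\ell$ otherwise. By \eqref{id}, the image of $S_x$ under $y$ has diameter $O(\ell_1)$ and measure $\gtrapprox\lambda\ell_1/\ell$. So it meets an interval $I$ of the $\ell_1$-grid with $|F_1\cap I|\gtrapprox\lambda\ell_1/\ell$. In the same way, its image under $z$ meets an interval $J$ of the $\ell$-grid with $|F_2\cap J|\gtrapprox\lambda$. The number of such pairs $(I,J)$ is $\lessapprox(\ell/\ell_1)\lambda^{-2}|F_1||F_2|$.

Let $X_{I,J}$ be the set of $x$ that lead to a given pair. Let $(y_0,z_0)$ be the centre of $I\times J$, and put $\tau(x)=|(x-y_0,x-z_0)|$. On $X_{I,J}$ we have $\tau(x)=t(x)+O(\ell_1)$; in the axial case this uses $|x-z|\lesssim\rho$. As $\ell\le c\rho$, the derivative $\tau'=(2x-y_0-z_0)/\tau$ has size $\sim\rho_2$ on the convex hull of $X_{I,J}$. Therefore
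\[|X_{I,J}|\lesssim m(\ell_1)/\rho_2.\]
For antidiagonal arcs, $X_{I,J}$ also lies in an interval of length $O(\rho)$. Moreover $\sqrt2\,t(x)=|y_0-z_0|+O(\rho^2+\ell)$ by \eqref{id}, so only the radii in an interval of length $O(\rho^2+\ell)$ occur. Summing over the pairs proves (b).

(c) Let $\Pi(y,z)=(y+z,y^2+z^2)$. It maps the circle with centre $(x,x)$ and radius $t(x)$ into the graph of
\[L_x(s)=2xs+t(x)^2-2x^2.\]
On $\Theta$, both the Jacobian of $\Pi$ and $|\partial_\theta(y+z)|=|y-z|$ are $\sim\rho_1$. So the image of $S_x$ has length $\sim\rho_1|S_x|$ and lies in a segment of length $O(h)$, where $h=\rho_1\ell$.

Let $Y_x$ be the $\delta'$-neighbourhood of this image, with $\delta'=\delta^{100}$. The local inverse of $\Pi$ is $O(1/\rho_1)$-Lipschitz. Hence $Y_x$ lies in the image of the part of the $\delta$-neighbourhood of $F_1\times F_2$ where $|y-z|\sim\rho_1$, and
\begin{equation}\label{area}
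\Big|\bigcup_{x\in X}Y_x\Big|\lesssim\rho_1|F_1||F_2|.
\end{equation}

Assign to each $x$ a square $Z$ of the $h$-grid that meets $Y_x$. This splits $X$ into sets $X_Z$. Fix $Z$, let $s_0$ be the first coordinate of its centre, and choose a $\delta'$-separated set $X'\subset X_Z$ with $\#X'\gtrsim|X_Z|/\delta'$. We claim that for $\delta'\le\omega\lesssim h$ and all $x_0,w_0$,
\begin{equation}\label{kt}
\#\{x\in X':|x-x_0|\le\omega/h,\ |L_x(s_0)-w_0|\le\omega\}\lessapprox K\omega/\delta'.
\end{equation}
For $K=1/h$ this follows from the first condition alone. In the homogeneous case, the second condition reads $t(x)^2=w_0-2xs_0+2x^2+O(\omega)$. The quadratic on the right has derivative of size $\sim\rho_2$ on the convex hull of $X_Z$. So $t(x)$ is confined to an interval of length $O(\rho_2\omega/h)$. In this interval $E$ is covered by $\lessapprox(\rho_2/h)^\beta$ intervals of length $\omega$, and each of them confines $x$ to an interval of length $O(\omega/\rho_2)$. This proves \eqref{kt}.

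Rescale a ball of radius $Ch$ about $Z$ to the unit ball, and put $r=\delta'/(Ch)$. By \eqref{kt}, a ball of radius $R\ge r$ in the space of lines contains $\lessapprox KR/r$ of the lines $L_x$, $x\in X'$. Take a maximal subfamily with at most $R/r$ members in each square of side $R=2^jr$, $j\ge0$, of a dyadic grid. Every original line lies in a square for which equality holds, and the maximal such squares are disjoint. So the subfamily has $\gtrapprox\#X'/K$ members. A fixed proportion of it is $r$-separated.

Since $S_x$ has $O(1/\delta)$ components, thickening by $\delta'$ changes the lengths in \eqref{twoends} by only $O(\delta^{98})$. Thus the rescaled sets $Y_x$ satisfy the hypotheses of Theorem \ref{thmB}, with $(\epsilon_1,\epsilon_2)=(\epsilon,\epsilon^2)$ and $\mu\gtrapprox\lambda/\ell$. It follows that
\[h^{-2}\Big|\bigcup_{x\in X_Z}Y_x\Big|\gtrapprox\Big(\frac\lambda\ell\Big)^{3/2}\,\frac{\delta'}h\,\frac{|X_Z|}{K\delta'}.\]
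The unions on the left have bounded overlap as $Z$ varies. Sum over $Z$ and use \eqref{area}.\qed

\subsection{Proof of Lemma \ref{loc}.}
Let $U$ run over a $\rho$-grid, and put $X_{U,T}=\{x\in X\cap U:t(x)\in T\}$. On this set $y$ and $z$ stay in intervals $I_{U,T}$ and $J_{U,T}$ of length $O(\rho)$. For fixed $T$, these intervals have bounded overlap as $U$ varies. By hypothesis,
\[\lambda^q|X_{U,T}|\lessapprox D(E\cap T)\,|F_1\cap I_{U,T}|\,|F_2\cap J_{U,T}|.\]
Take the geometric mean with $|X_{U,T}|\le\rho$, and apply Cauchy--Schwarz first in $U$ and then in $T$. This gives the antidiagonal case.

For axial arcs we may take $J_{U,T}=CU$ for all $T$. Sum over $T$ first, take the geometric mean with $|X\cap U|\le\rho$, and apply Cauchy--Schwarz in $U$.

For diagonal arcs, split $X$ into sets $X_U$ on which both $y$ and $z$ stay in $CU$. Then $X_U$ lies within $O(\rho)$ of $U+E\cos\theta_0$, so $|X_U|\lesssim m(\rho)$. Also $\lambda^q|X_U|\lessapprox D(E)|F_1\cap CU||F_2\cap CU|$. Conclude in the same way.\qed

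\section{Estimates for the local maximal operator}\label{sec:local}
We first state all the single scale bounds. In reading them, note that $1-2\beta u=\frac\kappa{1+\beta}$ at the vertex $P$.

\begin{lemma}\label{banach}
For axial arcs, $\|\Theta\|_{u,v}\lessapprox\rho^{1-2\beta u}$ at $(0,0)$, $(1,0)$ and $(0,1)$. For the other arcs, $\|\Theta\|_{u,v}\lessapprox\rho^\kappa$ at these three points.
\end{lemma}

\begin{lemma}\label{general}
For every arc, $\|\Theta\|_{1,1}\lessapprox\delta^{-2\beta}$, and $\|\Theta\|_{1/q,1/q}\lessapprox1$ for $q=2-\frac{2\kappa}{3+4\kappa}$.
\end{lemma}

\begin{lemma}\label{seqlocal}
In the setting of Theorem \ref{seq}, $\|\Theta\|_P^{1+\beta}\lessapprox\rho^\kappa$ for axial arcs, and $\|\Theta\|_P\lessapprox1$ for the other arcs.
\end{lemma}

\begin{lemma}\label{homlocal}
In the setting of Theorem \ref{hom},
\[\|\Theta\|_P^{1+\beta}\lessapprox\begin{cases}\rho^\kappa&\text{for axial arcs},\\ \rho^{-\kappa(2\beta-1)}&\text{for diagonal arcs},\\ \rho^{2\beta^2-1}&\text{for antidiagonal arcs}.\end{cases}\]
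\end{lemma}

\begin{lemma}\label{smooth}
There is an absolute $c_1>0$ such that, for every $E\subset[1,2]$ and $n\ge1$,
\[\|\M^\chi_E(R_nf_1,f_2)\|_3+\|\M^\chi_E(f_1,R_nf_2)\|_3\lesssim2^{-c_1n}\|f_1\|_6\|f_2\|_6.\]
\end{lemma}

Smoothing for a single radius is due to Christ and Zhou \cite{Ch2,CZ}. With the supremum over $[1,2]$, an estimate of this type was recently obtained by Wei \cite{Wei} in the form of translation continuity. We claim no novelty for Lemma \ref{smooth}, and include a proof because we need the cutoff $\chi$.

Below we use the abbreviation $\Gamma=\lambda^2|X|^2/(|F_1||F_2|)$.

\subsection{Proof of Lemma \ref{banach}.}
At $(0,0)$ the norm is at most $|\Theta|\le\rho$. On a non-axial arc, $y-x$ lies within $O(\rho)$ of $-E\cos\theta_0$, and $|\partial_\theta y|\sim1$. So $\M^\Theta(g_1,1)$ is dominated by the convolution of $g_1$ with a kernel of mass $O(m(\rho))$. The same holds for $g_2$.

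On an axial arc, $|y-x|$ lies within $O(\rho^2)$ of $E$, and $|\partial_\theta y|\sim\rho$. This gives a kernel of mass $O(m(\rho^2)/\rho)\lessapprox\rho^{1-2\beta}$. Finally $|z-x|\lesssim\rho$ and $|\partial_\theta z|\sim1$, which gives mass $O(\rho)$.\qed

\subsection{Proof of Lemma \ref{general}.}
For the first bound, replace $E$ by a $\delta$-net and $F_i$ by its $\delta$-neighbourhood. Lemmas \ref{three}(a) and \ref{loc} give $\lambda|X|^2\lessapprox N(E,\delta)^2|F_1||F_2|$, and \eqref{rw} applies.

For the second bound put $L=\rho_1^2\ell$. Lemma \ref{three}(c) gives $\Gamma\lessapprox(\lambda/L)^{1/2}$. We claim that Lemmas \ref{three}(b) and \ref{loc} give
\begin{equation}\label{short}
\Gamma\lessapprox L^{2\kappa/3}.
\end{equation}
For axial arcs, $\Gamma\lessapprox m(\rho\ell)\lessapprox\ell^\kappa$. For diagonal arcs, $\Gamma\lessapprox m(\rho)m(\ell)\lessapprox(\rho\ell)^\kappa\le(\rho^2\ell)^{2\kappa/3}$, because $\ell\le\rho$.

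For antidiagonal arcs, split $E$ into $O(\log\frac1\delta)$ parts. We may then assume that $N(E\cap T,\ell)\sim\nu$ for each of the grid intervals $T$ of Lemma \ref{loc}. Let $\nu'$ be their number. The second entry of the minimum in (b) gives $\Gamma\lessapprox\ell\nu/\rho$. The first entry, with Lemma \ref{loc}, gives $\Gamma\lessapprox(\rho\nu')^2$. Hence $\Gamma^3\lessapprox(\ell\nu\nu')^2\lessapprox\ell^{2\kappa}$, and \eqref{short} is proved.

Multiplying the two bounds for $\Gamma$ with suitable exponents eliminates $L$:
\[\Gamma^{1+4\kappa/3}\lessapprox L^{2\kappa/3}(\lambda/L)^{2\kappa/3}=\lambda^{2\kappa/3}.\]
This is $\lambda^q|X|^2\lessapprox|F_1||F_2|$.\qed

\subsection{Proof of Lemma \ref{seqlocal}.}
Here $a\beta=\kappa$ and $\beta\ge2\kappa$. Put $\mu=\rho\lambda$ for axial arcs and $\mu=\lambda$ otherwise, and let $\eta=\mu^\kappa$. By \eqref{rw} we must show that $\Gamma\lessapprox\eta$. Split $E$ into $E\cap[1,1+\eta]$ and $O(\log\frac1\delta)$ blocks $\{1+n^{-a}:n\sim N\}$ with $N\lesssim\mu^{-\beta}$. We treat each part separately.

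\smallskip\noindent\emph{The part in $[1,1+\eta]$.} Now $m(r)\lesssim\max\{r,\eta\}$. If the arc is not axial and $\rho\le\eta$, then Lemma \ref{three}(b) gives $\Gamma\lessapprox\eta$ at once. In all the other cases, with $\ell_1$ as in the proof of that lemma,
\[\Gamma\lessapprox m(\ell_1)\qquad\text{and}\qquad\Gamma\lessapprox(\lambda/\ell)^{1/2}=(\mu/\ell_1)^{1/2}.\]
For axial arcs, these are (b) with Lemma \ref{loc}, and (c). For the other arcs, $E$ meets $O(1)$ intervals $T$. So Lemma \ref{loc} gains a factor $\rho$, which cancels the factor $\rho^{-1}$ in (b) or (c). If $\ell_1\le\eta$, the first bound suffices. Otherwise the second gives $\Gamma\lessapprox\mu^{\beta/2}\le\eta$.

\smallskip\noindent\emph{A block.} It has $O(N)$ points and diameter $O(N^{-a})$. Lemmas \ref{three}(a) and \ref{loc} give $\Gamma\lessapprox\mu N\lesssim\eta$, unless the arc is antidiagonal and $\rho<N^{-a}$. In that case they give $\Gamma\lessapprox\lambda N^2$, while (b) and Lemma \ref{loc} give $\Gamma\lessapprox m(\rho)^2\lesssim N^{-2a}$. Therefore
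\[\Gamma\lessapprox(\lambda N^2)^\kappa(N^{-2a})^\beta=\eta.\]
This completes the proof.\qed

\subsection{Proof of Lemma \ref{homlocal}.}
Put $\Gamma'=\lambda^{1+\beta}|X|^2/(|F_1||F_2|)$ and $G=\ell/\lambda\gtrapprox1$. Lemma \ref{three}(c) reads
\begin{equation}\label{chom}
\lambda^{1+\beta}|X|\lessapprox\rho_1^{-\beta}\rho_2^{-\kappa}G^{\frac12-\beta}|F_1||F_2|.
\end{equation}
For axial arcs the constant is $\lessapprox1$, since $\beta\ge\frac12$. Lemma \ref{loc} then gives $\Gamma'\lessapprox m(\rho)\lessapprox\rho^\kappa$.

For diagonal arcs, apply Lemma \ref{loc} to (b) and to \eqref{chom}. This gives
\[\Gamma'\lessapprox\rho^\kappa G^\kappa\qquad\text{and}\qquad\Gamma'\lessapprox\rho^{\kappa-\beta}G^{\frac12-\beta}.\]
For antidiagonal arcs, the constant in (b) is $\lessapprox\rho^{2\beta-1}\ell^\kappa$. To see this, use the first entry of the minimum when $\ell\ge\rho^2$, and the second entry with homogeneity when $\ell<\rho^2$. Thus
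\[\Gamma'\lessapprox\rho^{2\beta-1}G^\kappa\qquad\text{and}\qquad\Gamma'\lessapprox\rho^{-\kappa}G^{\frac12-\beta}.\]
In both cases take the geometric mean with weights $2\beta-1$ and $2\kappa$. The powers of $G$ cancel. The exponents of $\rho$ are $\kappa-2\beta\kappa$ and $(2\beta-1)^2-2\kappa^2=2\beta^2-1$ respectively.\qed

\subsection{Proof of Lemma \ref{smooth}.}
We use a special case of the local smoothing theorem of Chen, Guo and Yang.

\begin{atheorem}[{\cite[Proposition 5.2]{CGY}}]\label{thmC}
Let $d\ge3$ and $\gamma(\theta;\mathbf v)=\sum_{j=1}^{d-1}v_j\frac{\theta^j}{j!}+\frac{\theta^{d+1}}{(d+1)!}$. Let $\zeta(\theta;\mathbf v)$ be smooth and supported sufficiently near the origin. If $q$ is large enough, $\epsilon>0$, and $\widehat F$ is supported where $|\xi|\sim2^j\ge1$, then
\[\Big\|\int F(x_1-\theta,x_2-\gamma(\theta;\mathbf v))\zeta(\theta;\mathbf v)\,d\theta\Big\|_{L^q(dx_1dx_2d\mathbf v)}\lesssim2^{-jd/q+\epsilon j}\|F\|_{L^q(\R^2)}.\]
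\end{atheorem}

Take $d=12$ and $\zeta=1$ near the origin. With $s=x_1-\theta$, we have $x_2-\gamma(x_1-s;\mathbf v)=\mathsf P(s)+s^{13}/13!$, where $\mathsf P$ is a polynomial of degree at most $12$. The map $(x_1,x_2,\mathbf v)\mapsto\mathsf P$ is a diffeomorphism near $0$. Apply the theorem to the Littlewood--Paley pieces of $F(s,w)=h_1(s)h_2(w-s^{13}/13!)$, with $h_1$ supported near $0$, and rescale both variables by constants. If $\widehat{h_2}$ is supported where $|\xi|\gtrsim N$, we obtain
\begin{equation}\label{poly}
\int_{|\mathsf P|\le C}\Big|\int_0^1h_1(s)h_2(\mathsf P(s))\,ds\Big|^qd\mathsf P\lesssim N^{-12+\frac14}\|h_1\|_\infty^q\|h_2\|_q^q.
\end{equation}

By symmetry we consider only the first term in the lemma. Let $N=2^n$ and $f=R_n(f_1\mathbf 1_{[-4,5]})$. Let $t:[0,1]\to[1,2]$ be measurable. It suffices to show that
\begin{equation}\label{linf}
\mathcal I:=\int_0^1|\A^\chi_{t(x)}(f,f_2)(x)|\,dx\lesssim N^{-c}\qquad\text{when }\|f_1\|_\infty,\|f_2\|_\infty\le1.
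\end{equation}
Indeed, H\"older's inequality gives a uniform $L^5\times L^5\to L^\infty$ bound. Interpolation then gives an $L^6\times L^6\to L^6[0,1]$ bound with decay. On $[-2,3]$, the omitted part of $R_nf_1$ is $O(N^{-1}\int|f_1(y)|(1+|y|)^{-2}dy)$. Summing over unit intervals gives the lemma.

Let $\eta=N^{-c_0}$, with $c_0>0$ small. At a cost $O(\eta)$, cut off smoothly the angles within $\eta$ of $\frac\pi2\Z$, and consider one quadrant. There we use $z$ as the variable of integration:
\[y=\phi_{x,t}(z)=x\pm\sqrt{t^2-(z-x)^2},\]
and the measure becomes $a_x(z)\,dz$ with $|a_x|\lesssim\eta^{-1}$. Write $t=t(x)$ and $t'=t(x')$. Dualize in $x$, apply Cauchy--Schwarz in $z$ to remove $f_2$, and substitute $s=\phi_{x',t'}(z)$. The square of the contribution to $\mathcal I$ is at most a constant times
\[\iint\Big|\int\overline{f(s)}f(\Phi(s))\,b(s)\,ds\Big|\,dx\,dx',\qquad\Phi=\phi_{x,t}\circ\phi_{x',t'}^{-1},\quad b\,ds=a_xa_{x'}\,dz.\]
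Within distance $\eta^C$ of the support, $b$, $b'$ and the derivatives of $\Phi$ of order at most $13$, in $s$ and in the parameters, are $O(\eta^{-C})$.

Put $r=N^{-1/12}$. Let $\mathsf P$ be the Taylor polynomial of degree $12$ of $s\mapsto\Phi(s_0+rs)$. Since $\|f'\|_\infty\lesssim N$ and $Nr^{13}=r$, the inner integral equals
\[\int b(s_0)J_{s_0}(\mathsf P)\,ds_0+O(\eta^{-C}r),\qquad J_{s_0}(\mathsf P)=\int_0^1\overline{f(s_0+rs)}f(\mathsf P(s))\,ds.\]
The function $J_{s_0}$ is bounded and $O(N)$-Lipschitz. By \eqref{poly}, the set $\{|\mathsf P|\le C:|J_{s_0}|\ge\eta^3\}$ is covered by $O(\eta^{-C}N^{5/4})$ balls of radius $1/N$. Each ball determines the jet $(\Phi,\Phi',\Phi'',\Phi''')(s_0)$ up to $O(r^{-3}/N)=O(N^{-3/4})$.

Let $W$ be the Jacobian of this jet with respect to $(x,t,x',t')$, now viewed as independent variables. It is the Wronskian of $\partial_x\Phi,\partial_t\Phi,\partial_{x'}\Phi,\partial_{t'}\Phi$. Up to nonzero constants and the common factor $\phi_{x,t}'(z)$, these four functions are
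\[1\pm\frac{\sqrt{t^2-(z-x)^2}}{z-x},\quad\frac1{z-x},\quad1\pm\frac{\sqrt{t'^2-(z-x')^2}}{z-x'},\quad\frac1{z-x'}.\]
If $x\ne x'$, their branch points and poles show that they are linearly independent. By analyticity, $W$ does not vanish on any interval.

Let $D_\eta$ be the set of $z$ where $|z-x|$, $|z-x'|$ and both square roots are at least $\eta/2$. Let $w(\eta)$ be the minimum of $\max_I|W|$ over all parameters with $|x-x'|\ge\eta^3$ and all closed intervals $I\subset D_\eta$ of length $\eta^3$. It is positive by compactness and semialgebraic in $\eta$, so $w(\eta)\gtrsim\eta^C$. For these parameters, the semialgebraic set $\{z\in D_\eta:|W|<w(\eta)\}$ has $O(1)$ components, and hence measure $O(\eta^3)$.

Consequently the regions where $|x-x'|<\eta^3$, or $|W|<w(\eta)$, or $|J_{s_0}|<\eta^3$ contribute $O(\eta)$ in total. Fix $s_0$. By the inverse function theorem, the remaining parameters are covered by $O(\eta^{-C})$ balls on which the jet map is $O(\eta^{-C})$-bi-Lipschitz. So the remaining pairs $(x,x')$ have measure $O(\eta^{-C}N^{5/4}N^{-3/2})$. Altogether
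\[\mathcal I^2\lesssim\eta+\eta^{-C}(N^{-1/12}+N^{-1/4}),\]
which proves \eqref{linf} when $c_0$ is small.\qed

\section{Estimate for the global maximal operator: proof of the positive results}\label{sec:global}
\subsection{Proof of Proposition \ref{global}.}
Interpolation with Lemma \ref{smooth} shows that, at the given point, $\M_k^{\n}$ has norm $O(2^{-\sigma|\n|})$ for some $\sigma>0$. Let $K_0$ be the norm of $\M_E^\chi$ there. It is finite by \eqref{lp}, since only finitely many $k$ occur.

Let $\|f_i\|_{p_i}=1$. Take projections $\widetilde R_j$ with $R_j\widetilde R_j=R_j$, and put
\[g_{i,k}=\widetilde R_{k+n_i}f_i,\qquad S_i=\Big(\sum_k|g_{i,k}|^2\Big)^{1/2}.\]
Then $\|S_i\|_{p_i}\lesssim1$, because $1<p_i<\infty$. For $0<\eta<1$, write $g_{i,k}=g'_{i,k}+g''_{i,k}$, where $g'_{i,k}$ is the restriction to $\{|g_{i,k}|\le\eta S_i\}$.

The terms of $\M^{\n}_k(g_{1,k},g_{2,k})$ that contain some $g'_{i,k}$ are at most $C\eta\,\M_E^\chi(MS_1,MS_2)$, uniformly in $k$. This function has norm $O(\eta K_0)$.

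At each point at most $\eta^{-2}$ of the $g''_{i,k}$ are nonzero. Hence $\sum_k\|g''_{i,k}\|_{p_i}^{p_i}\lesssim\eta^{-2}$, and H\"older's inequality gives
\[\sum_k\|\M^{\n}_k(g''_{1,k},g''_{2,k})\|_p^p\lesssim2^{-\sigma p|\n|}\eta^{-2}.\]
Choose $\eta=\eta_02^{-\sigma p|\n|/4}$. Then
\[\Big\|\sup_k\M_k^{\n}(f_1,f_2)\Big\|_p\lesssim\eta_02^{-\sigma p|\n|/4}K_0+\eta_0^{-2/p}2^{-\sigma|\n|/2}.\]
Summing in \eqref{lp}, we get $K_0\le C\eta_0K_0+C\eta_0^{-2/p}$, with $C$ independent of the finite set. Taking $\eta_0$ small finishes the proof.\qed

\subsection{Proof of the bounds in Theorems \ref{main}, \ref{seq} and \ref{hom}.}
By Proposition \ref{global}, it remains to check admissibility. We use \eqref{arcs} and the convexity of $\log\|\Theta\|_{u,v}$.

Lemma \ref{banach} shows that every point with $u+v\le1$ and $u,v\le u_\beta$ is admissible. By Lemma \ref{general}, so is $(\frac1q,\frac1q)$ with $q=2-\frac{2(1-\beta)}{7-4\beta}$. At $(1,1)$ the norm of $\M_k^{\n}$ is $\lessapprox2^{4\beta|\n|}$. Interpolating this with Lemma \ref{smooth} gives an admissible point with $u=v\ge\frac{c_1}{c_1+4\beta}$. Thus $P_0$ is admissible when $C_0=\max\{1,4/c_1\}$. This proves the bounds in Theorem \ref{main}.

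In the other two theorems, Lemmas \ref{banach}, \ref{seqlocal} and \ref{homlocal} give $\|\Theta\|_{u,v}\lessapprox\rho^{1-2\beta u}$ for axial arcs throughout $\Omega(O,(1,0),P,(0,1))$. The hexagon $\mathcal H_\beta$ is the part of this quadrilateral where $u,v\le u_\beta$, and there the exponent is nonnegative.

Consider the non-axial arcs. In Theorem \ref{seq} they have norm $\lessapprox1$ in the whole quadrilateral. The same is true in Theorem \ref{hom}(2), because $2\beta^2-1\ge0$, and the diagonal arcs that meet $\operatorname{supp}\chi$ have $\rho\gtrsim1$. For Theorem \ref{hom}(1), the choice of $\Lambda$ gives
\[\|\Theta\|_{u,v}\lessapprox\rho^{\kappa-\Lambda(u+v-1)}\]
at $(1,0)$, $(0,1)$ and $P$, and hence in their convex hull. This exponent is nonnegative when $\frac1p\le1+\frac\kappa\Lambda$.\qed

\section{Examples}\label{sec:ex}
All the examples use only angles at which $\chi=1$. Indicator functions may be replaced by continuous majorants of comparable norm.

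\subsection{Necessity of $\mathcal H_\beta$.}
Suppose that the operator is bounded at $(u,v)$. By scaling, the same bound holds for each $E_k$. Let $N=N(E_k,\delta)\ge1$.

We use random translates, as in \cite{St2}. Suppose that to each $x\in[\frac1{10},\frac15]$ is attached a set $Z_x\subset[-5,5]$ with $N(Z_x,\delta)\gtrsim N$. Choose $\sim(N\delta)^{-1}$ independent uniform points in $[-6,6]$. For each $x$, with probability $\gtrsim1$ one of them is within $\delta$ of $Z_x$. Fix a choice for which this holds on a set of $x$ of measure $\gtrsim1$. Let $F$ be the $10\delta$-neighbourhood of the chosen points, so that $|F|\lesssim1/N$.

First take $Z_x=x-E_k$, $f_1=\mathbf 1_F$ and $f_2=\mathbf 1_{[-5,5]}$. The angles $|\theta|\le\delta^{1/2}$ give $\delta^{1/2}\lesssim N^{-u}$.

Next take $Z_x=\{x+\sqrt{t^2-x^2}:t\in E_k\}$, $f_1=\mathbf 1_{[-\delta,\delta]}$ and $f_2=\mathbf 1_F$. The circle of radius $t$ about $(x,x)$ passes through $(0,x+\sqrt{t^2-x^2})$, so $\delta\lesssim\delta^uN^{-v}$.

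Let $\delta\to0$, with $\delta$ and $k$ chosen so that $N=\delta^{-\beta+o(1)}$. We get $2\beta u\le1$ and $u+\beta v\le1$. The other conditions follow by symmetry. This completes the proofs of Theorems \ref{main}, \ref{seq} and \ref{hom}.\qed

\subsection{Proof of Theorem \ref{arith}(1).}
Suppose that $\M_E(\mathbf 1_{F_1},\mathbf 1_{F_2})\gtrsim\lambda$ on a set $X$, and that $|F_1|,|F_2|\lesssim V\lambda$. Then boundedness implies
\begin{equation}\label{test}
\lambda^{p-1}\lesssim V/|X|.
\end{equation}

Let $n$ be a large multiple of $3$. Put $b=3^n$ and $M=\binom n{n/3}$. Ruzsa's set is
\[\mathcal G=\Big\{\Big(\sum_{l\in S}3^l,\sum_{l\in T}3^l\Big):\ T\subset S\subset\{0,\dots,n-1\},\ \#S=\tfrac{2n}3,\ \#T=\tfrac n3\Big\}.\]
For $(i,j)\in\mathcal G$, each of $i$, $j$ and $i-j$ takes $M$ values in $[0,b)$. The sums $i+j\in[0,b)$ are all distinct. By Stirling's formula,
\[\#\mathcal G\sim b/n,\qquad b=M^{\alpha+o(1)},\qquad\alpha=\frac{\log27}{\log(27/4)}>1.72.\]

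Define $\eta=M^{-\kappa/\beta}$, $\rho=\eta/b$ and $\lambda=(M\rho^2)^{1/\kappa}$. Since $\rho\le M^{-1/\beta}$, we have $\lambda\le\rho^2$. Let $E^{(n)}$ be a maximal $\frac\lambda{10}$-separated subset of
\[\{t:\ \sqrt2\,t\in2+\rho(i-j)+[0,\rho^2]\text{ for some }(i,j)\in\mathcal G\}.\]
Then $N(E^{(n)},r)\lesssim r^{-\beta}$ for all $r\le1$. Indeed, for $r\ge\rho^2$ it is $\lesssim\min\{M,1+\eta/r\}\lesssim1+M^\kappa(\eta/r)^\beta=1+r^{-\beta}$. For $\lambda\le r\le\rho^2$ it is $\sim M\rho^2/r=\lambda^\kappa/r$. For $r\le\lambda$ it is $\sim\lambda^{-\beta}$.

Let $E=\bigcup_nE^{(n)}$. Given $r$, all but $O(\log\frac1r)$ of these sets lie within $r$ of $\sqrt2$. So $E$ has dimension exactly $\beta$.

Consider the points
\[y=1+\rho i+\eta k,\qquad z=-1+\rho j+\eta k,\qquad(i,j)\in\mathcal G,\quad k\in\Z\cap[0,1/\eta).\]
Let $F_1$ and $F_2$ be the $\lambda$-neighbourhoods of the sets of these $y$ and $z$. We may take $V=M/\eta=M^{1/\beta}$.

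Let $X$ be the set of $x$ with $|2x-y-z|<\rho/2$ for one of these pairs. The sums $y+z$ are $\rho$-separated, so $|X|\gtrsim\rho\,\#\mathcal G/\eta\sim1/n$. For such an $x$, \eqref{id} shows that the circle about $(x,x)$ through $(y,z)$ has $\sqrt2\,t\in y-z+[0,\rho^2]$. This radius is within $\lambda/10$ of $E^{(n)}$, so $\M_E(\mathbf 1_{F_1},\mathbf 1_{F_2})(x)\gtrsim\lambda$.

Now $\lambda^{-\kappa}=b^2M^{2\kappa/\beta-1}$. Letting $n\to\infty$ in \eqref{test} gives
\[1-p\le\frac{\kappa/\beta}{2\alpha+2\kappa/\beta-1}=\frac{1-\beta}{2+(2\alpha-3)\beta}.\]
Since $2\alpha-3>\frac25$, part (1) follows.\qed

\subsection{Proof of Theorem \ref{arith}(2).}
Fix a large $n$. Put $m=2\lceil M^3/b\rceil$, $B=bm\sim M^3$ and $H=\lfloor B/M\rfloor$. Let $\mathcal D\subset[0,B)$ consist of the differences $i-j$, $(i,j)\in\mathcal G$, together with the multiples of $H$. Define $E$ by
\[\sqrt2\,E=\Big\{\tfrac32+\sum_{l\ge1}d_lB^{-l}:d_l\in\mathcal D\Big\}.\]
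This set is self-similar and Ahlfors regular. Since $\#\mathcal D\sim M$, its dimension tends to $\frac13$ as $n\to\infty$.

Let $\rho=B^{-k}$, and consider the pairs
\[y=\tfrac34+\sum_{l=1}^k(i_l+be_l)B^{-l},\qquad z=-\tfrac34+\sum_{l=1}^k(j_l+be_l)B^{-l},\]
with $(i_l,j_l)\in\mathcal G$ and integers $0\le e_l<m/2$. Each of $y$ and $z$ takes at most $(mM)^k$ values. The sums $y+z$ are distinct and $\rho$-separated. So the set $X$, defined as in part (1), has measure $\gtrsim(c/n)^k$.

For a set $J$ of integers write $\Sigma(J)=\{\sum_{l=2k+1}^{3k}d_lB^{-l}:d_l\in J\}$. Put $\Sigma_0=\Sigma(\Z\cap[0,H))$ and $\Sigma_1=\Sigma(\Z\cap(-H,H))$. Let $F_1$ and $F_2$ be the $C\rho^3$-neighbourhoods of the unions of the sets $y+\Sigma_1$ and $z+\Sigma_1$.

For $x\in X$, the circle through the corresponding $(y,z)$ has $\sqrt2\,t=y-z+h$ with $0\le h<\rho^2$. Round the digits of $h$ down to multiples of $H$. This writes $h=h_1+h_2+O(\rho^3)$ with $h_1\in\Sigma(\mathcal D)$ and $h_2\in\Sigma_0$. The radius $(y-z+h_1)/\sqrt2$ belongs to $E$. By \eqref{id}, the circle with this radius passes within $O(\rho^3)$ of each of the $H^k$ points
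\[(y-h_2+w,\ z+w),\qquad w\in\Sigma_0.\]
These points are $\rho^3$-separated, and their $C\rho^3$-neighbourhoods lie in $F_1\times F_2$. So \eqref{test} applies with $\lambda=\rho^3H^k$ and $V=(2mM)^k$. Letting $k\to\infty$, we obtain
\[1-p\le\frac{\log(CnmM)}{\log(B^3/H)}.\]
As $n\to\infty$, the right side tends to $\frac{4-\alpha}7<\frac13$, whereas the value $\frac{1-\beta}2$ of $1-p$ at $P$ tends to $\frac13$. This proves part (2) for large $n$.\qed

\end{document}
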